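# Nef divisors with unequal multiplicities on blow ups of ruled varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a very general ruled surface over a curve of genus at least 3, blown up at any number of very general points. We determine the nef cone in an explicit neighborhood of Mumford's strictly nef class. There, a class with nonnegative multiplicities is nef exactly when its square is nonnegative, however disparate the multiplicities are. For projective bundles of higher rank over curves of genus at least 2, we find an open part of the boundary of the nef cone on which the volume is the only obstruction. We also obtain all multipoint Seshadri constants of these varieties.

## I. Introduction

This paper gives a method for proving that a divisor with *unequal* multiplicities on a blow up is nef, right up to the volume bound. We apply it to ruled varieties, where it determines an open part of the nef cone for every number of points.

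Let $X$ be a smooth complex projective variety of dimension $n\ge2$. Let $Y$ be its blow up at very general points $p_1,\dots,p_r$, with exceptional divisors $E_i$. If $D=L-\sum m_iE_i$ is nef, then
$$D^n=L^n-\sum m_i^n\ge0.$$
The basic question is when this is also sufficient. For equal multiplicities it asks whether the Seshadri constant $\epsilon(L,r)$ equals $(L^n/r)^{1/n}$.

Harbourne [H] obtained lower bounds for $\epsilon(L,r)$ on surfaces that are asymptotically sharp in $r$. OpenAI recently proved Nagata's conjecture [OA1], and proved that $\epsilon(L,r)$ is maximal for every fixed $(X,L)$ once $r$ is large [OA2], [OA3]. Expositions and explicit thresholds are in [T], [Br], [I] and [LU]. Cao [Ca] treats all $r$ on very general surfaces of degree at least 4 in $\mathbf P^3$.

These results locate the boundary of the nef cone along the classes with equal multiplicities. Much less is known when the $m_i$ vary independently. For $\mathbf P^2$ the expected answer is the $(-1)$-curves conjecture, a consequence of the Segre–Harbourne–Gimigliano–Hirschowitz conjecture. Round pieces of the boundary were found in [dF] and [CMR], but they lie in proper linear subspaces. For irrational ruled surfaces, the symplectic analogue is known [LL]: the only conditions are positivity of the square and of the degrees on the components of the fibers. It is natural to expect the same of the nef cone of a very general ruled surface of genus at least 2.

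We do not prove the conjecture for $\mathbf P^2$. For ruled surfaces we prove the expected description only in the range given below, but with no restriction on the number of points or on the ratios of the multiplicities.

We now fix notation. Choose integers $g\ge2$, $n\ge2$ and $e$. Let $C$ be a curve of genus $g$, let $\mathcal E$ be a vector bundle on $C$ of rank $n$ and degree $e$, and let $X=\mathbf P(\mathcal E)$. We take $(C,\mathcal E,p_1,\dots,p_r)$ very general. Write $\xi$ for the class of $\mathcal O_X(1)$ and $F$ for the class of a fiber, and put
$$\zeta=\xi-\frac en F .$$
Since $\mathcal E$ is stable, $\zeta$ and $F$ span the nef cone of $X$ [Mi]. For $n=2$, $\zeta$ is the class in Mumford's example of a strictly nef divisor of square zero. Every real class on $Y$ has the form
$$D=h\zeta+vF-\sum m_iE_i,\qquad D^n=nvh^{n-1}-\sum m_i^n .$$

Given $h>0$, we call a list $m_1,\dots,m_s$ of positive numbers an *$h$-block* in each of the following cases.

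- (a) The $m_i$ are all equal and at most $h$. The block has *weight* 1.
- (b) $n\ge3$ and $2\sum m_i^n\le h\cdot\min m_i^{\,n-1}$. The block has weight 1.
- (c) $n=2$ and $s\sum m_i^2\le (h/5200)^2$. The block has weight 2.

Our main result is the following (proved in Section IV).

**Theorem I.1:** *Let $D=h\zeta+vF-\sum m_iE_i$ with $h>0$ and $m_i\ge0$. Suppose the nonzero $m_i$ can be divided into $h$-blocks of total weight at most $g-1$. Then $D$ is nef if and only if $D^n\ge0$.*

Blocks of types (b) and (c) may contain any number of distinct multiplicities, and case (c) imposes no lower bound on them. For surfaces this gives a full neighborhood of $\zeta$.

**Corollary I.2:** *Let $n=2$ and $g\ge3$, and put $s=\lceil r/\lfloor (g-1)/2\rfloor\rceil$. Suppose $h>0$ and*
$$0\le \min(m_i,\;h-m_i)\le \frac{h}{5200\,s}\quad\text{for all } i.$$
*Then $D$ is nef if and only if $D^2\ge0$. In particular, near $\zeta$ the nef cone of $Y$ is defined by $D^2\ge0$ and $m_1,\dots,m_r\ge0$.*

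We record two further consequences. The first is an inequality of Nagata type.

**Corollary I.3:** *Let $\Gamma$ be an effective divisor on $X$ of class $k\zeta+bF$, $k>0$, with multiplicity at least $\mu_i>0$ at $p_i$. If the $\mu_i$ can be divided into $k$-blocks of total weight at most $g-1$, then $\Gamma^n\ge\sum\mu_i^n$.*

For the second, given positive weights $w=(w_1,\dots,w_r)$, let $\epsilon(L;w)$ be the largest $t$ for which $L-t\sum w_iE_i$ is nef.

**Corollary I.4:** *Let $L=h\zeta+vF$ be ample.*

- *(a) For every $r$ we have $\epsilon(L,r)=\min\{h,\,(L^n/r)^{1/n}\}$.*
- *(b) If $n=2$, $g\ge3$ and $rL^2\le(h/5200)^2$, then $\epsilon(L;w)=(L^2/\sum w_i^2)^{1/2}$ for all $w$.*
- *(c) If $n\ge3$, then for each $w$ we have $\epsilon(L;w)=(L^n/\sum w_i^n)^{1/n}$ whenever $v/h$ is sufficiently small.*

The starting point of the proof comes from [OA1], [T] and [Br]. When a curve acquires a loop, the degeneration of a line bundle provides a free slope, which can be tuned to a given multiplicity. Used directly, this costs one loop for each distinct multiplicity, which bounds their number in terms of the genus.

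We avoid this cost by cutting the linear system into pieces, one for each point, that all lie over the *same* smooth curve. Each piece is then degenerated separately, so the same loops serve every point.

Section II sets up these reductions. In Section III the pieces are simplices, and the slopes are found explicitly. For surfaces the pieces are trapezoids, and in Section IV we obtain good slopes from the Hodge index inequality and Lebesgue's covering theorem. The corollaries are proved in Section V. We have not tried to optimize the constant 5200.

## II. Nef Divisors on Blow ups

Fix a very general point $o\in C$ and let $F$ be the fiber over it. We first reduce nefness to a vanishing statement.

We use the asymptotic cohomological functions
$$\hat h^j(D)=\limsup_k \frac{n!\,h^j(kD)}{k^n},$$
which extend to continuous homogeneous functions on $N^1(Y)_{\mathbf R}$ [K]. By [DKL], a divisor $D$ is ample if there is an ample $A$ such that $\hat h^j(D-tA)=0$ for all $j>0$ and all small $t\ge0$.

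**Lemma II.1:** *Let $L$ be ample, and let $m_i$ be positive integers with $L^n=\sum m_i^n$. Suppose that for each $k\ge1$, no nonzero section of $kL$ has multiplicity greater than $km_i$ at every $p_i$. Then $L-\sum m_iE_i$ is nef.*

**Proof:** By hypothesis $H^0(X,kL)$ injects into the sum of the spaces of $km_i$-jets at the $p_i$. Both spaces have dimension $k^nL^n/n!+O(k^{n-1})$. So the cokernel has dimension $O(k^{n-1})$, and the same is then true for jets of smaller orders.

For $a_i\ge0$ and $k$ large, $H^1(Y,kL-\sum a_iE_i)$ is the cokernel for jets of orders less than $a_i$, and the higher cohomology vanishes. Hence
$$\hat h^j\Big(L-\sum m_i'E_i\Big)=0\quad\text{whenever } j>0 \text{ and } 0\le m_i'\le m_i.$$

Let $0<\theta<1$ be rational, and choose $\delta>0$ so that $A=L-\delta\sum E_i$ is ample. For small $t$, the class $L-\theta\sum m_iE_i-tA$ is a positive multiple of a class of the kind just considered. Thus $L-\theta\sum m_iE_i$ is ample. Let $\theta$ tend to 1. $\diamondsuit$

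We next define the linear systems to which we will degenerate. Let $h$ be a positive integer, let $\kappa>0$ be rational, and put
$$S_h=\{u\in\mathbf N^n: u_0+\dots+u_{n-1}=h\}.$$
Let $B$ be a smooth curve with a point $q$ and line bundles $\mathcal L_0,\dots,\mathcal L_{n-1}$ of degree 0. Write $\mathcal L^u=\bigotimes\mathcal L_j^{u_j}$. For $S\subset S_h$ put
$$W(S)=\bigoplus_{u\in S}H^0\big(B,\mathcal L^u(\lfloor\kappa u_0\rfloor q)\big)\,z^u .$$
Away from $q$, the elements of $W(S)$ are sections of $\mathcal O(h)$ on $\mathbf P(\bigoplus \mathcal L_j)$.

We say that $m_1,\dots,m_s$ *empty $S$ in genus $\gamma$* (for the given $\kappa$) if the following holds. For general $(B,q,\mathcal L_j)$ with $B$ of genus $\gamma$, and for $s$ general points, no nonzero element of $W(S)$ has multiplicity greater than $m_i$ at the $i$-th point for every $i$. This is an open condition on an irreducible parameter space, so one example suffices to verify it.

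Our degenerations use twisted curves [AV], [O]. These are nodal curves whose nodes have charts $\{XY=0\}/\mu_N$, where $\mu_N$ acts on $X$ and $Y$ with opposite weights. We need the following standard facts.

- A twisted curve has a smoothing over $\mathbf C[[\tau]]$ whose generic fiber is an ordinary smooth curve. Vector bundles extend to the smoothing, since the obstructions lie in an $H^2$.
- If $P$ is an orbifold point and $N\alpha\in\mathbf Z$, there is a line bundle $\mathcal O(\alpha P)$ whose sections are those of $\mathcal O(\lfloor\alpha\rfloor P)$ on the coarse curve.
- The bundle $\mathcal O(\alpha P)$ on one branch of a node can be glued to $\mathcal O(-\alpha Q)$ on the other.
- The dimension of the space of sections with assigned multiplicities, at points away from the nodes, is upper semicontinuous.

**Lemma II.2:** *Let $L=h\xi+bF$ with $h>0$ and $b$ integers, and let $m_i$ be positive rationals with $L^n=\sum m_i^n$. Suppose $\{1,\dots,r\}$ is divided into sets $I_a$, and put $\kappa_a=h^{-n}\sum_{i\in I_a}m_i^n$. Assume that the $m_i$ with $i\in I_a$ empty $S_h$ in genus $\gamma_a\geq 1$ for $\kappa=\kappa_a$, and that $\sum\gamma_a\le g-1$. Then for general $(C,o,\mathcal E,p_i)$, no nonzero section of $L$ has multiplicity greater than $m_i$ at every $p_i$.*

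**Proof:** The stack of such data is irreducible, so it is enough to give one example. From $L^n=h^ne+nh^{n-1}b$ we get
$$\sum\kappa_a=e+nb/h.$$

Let $C_0$ be a curve of genus $g-\sum\gamma_a\ge1$, with distinct points $o$ and $o_a$. As in [MS], we construct a bundle on $C_0$ with a flat Hermitian metric outside these points. In terms of a local coordinate $x$, it is to have orthogonal holomorphic frames with norms
$$(|x|^{-\kappa_a},1,\dots,1)\ \text{ at } o_a,\qquad (|x|^{b/h},\dots,|x|^{b/h})\ \text{ at } o .$$
These exponents add up to the integer $-e$. So the corresponding diagonal local monodromies have a product of determinant 1. A diagonal unitary matrix of determinant 1 is the commutator of a cyclic permutation matrix and a diagonal unitary matrix. Since $C_0$ has positive genus, the required unitary representation exists. The resulting bundle has degree $e$.

Choose $N$ with all $N\kappa_a$ integers, and give $C_0$ an orbifold point of order $N$ at each $o_a$. Multiply the first frame vector at $o_a$ by $x^{\kappa_a}$. This gives an orbifold bundle $\mathcal E_0$ of degree $e-\sum\kappa_a$ whose metric is smooth at the points $o_a$.

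At $o_a$ attach a general curve $B_a$ of genus $\gamma_a$ by its point $q_a$. On $B_a$ take the bundle
$$\mathcal L_0(\kappa_aq_a)\oplus\mathcal L_1\oplus\dots\oplus\mathcal L_{n-1},$$
with the $\mathcal L_j$ general of degree 0. These bundles glue to a bundle of degree $e$ on a twisted curve of genus $g$. For $i\in I_a$, put $p_i$ at a general point over $B_a$.

Consider a section of $L$ over this twisted curve having the stated multiplicities. Its restriction over $B_a$ lies in $W(S_h)$, so it is zero. Its restriction over $C_0$ is therefore a section $\sigma$ of $\mathrm{Sym}^h\mathcal E_0(b\,o)$ that vanishes at the nodes. The function $|\sigma|^2$ is subharmonic, and it is bounded near $o$. It is thus constant, and hence zero. Now smooth the curve and apply semicontinuity. $\diamondsuit$

The next lemma is Dumnicki's cutting argument [Du]. The point for us is that both pieces remain over a general smooth curve.

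**Lemma II.3:** *Let $S=S'\sqcup S''$, and suppose some rational linear form $\ell$ satisfies $\ell(u')<\ell(u'')$ for all $u'\in S'$ and $u''\in S''$. If one list of multiplicities empties $S'$ in genus $\gamma$, and another empties $S''$ in genus $\gamma$, then their union empties $S$ in genus $\gamma$.*

**Proof:** For general $(B,q,\mathcal L_j)$ both hypotheses hold. Choose the two sets of points over disjoint subsets of $B$. Choose jet functionals at the first set forming a basis of $W(S')^*$, and jet functionals at the second set forming a basis of $W(S'')^*$.

We may assume that $\ell$ is integral. Move the second set of points by the one-parameter subgroup $z^u\mapsto t^{\ell(u)}z^u$, and take the determinant of all the chosen functionals on $W(S)$. In its Laplace expansion, the highest power of $t$ occurs only when the second set of functionals is paired with $W(S'')$. Its coefficient is the product of two nonzero determinants. $\diamondsuit$

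For a real divisor $\Delta$, we write $H^0(\Delta)$ for $H^0(\lfloor\Delta\rfloor)$. The last lemma of this section converts genus into free slopes. It is a version, with several slopes, of the degeneration in [OA1] and [Br].

**Lemma II.4:** *Let $P_1,Q_1,\dots,P_\gamma,Q_\gamma$ be distinct points of $\mathbf P^1$, and let $\alpha_1,\dots,\alpha_\gamma$ be rational linear forms in $u$. Consider the space*
$$\bigoplus_{u\in S}H^0\Big(\mathbf P^1,\ \kappa u_0P_1+\sum_a\alpha_a(u)(P_a-Q_a)\Big)z^u .$$
*Suppose there are $s$ distinct points, not lying over any $P_a$ or $Q_a$, such that no nonzero element of this space has multiplicity greater than $m_i$ at the $i$-th point for every $i$. Then $m_1,\dots,m_s$ empty $S$ in genus $\gamma$.*

**Proof:** By semicontinuity, the hypothesis still holds when $\kappa u_0P_1$ is replaced by $\lfloor\kappa u_0\rfloor q$ for a general $q\in\mathbf P^1$.

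Glue each $P_a$ to $Q_a$ in a twisted node of sufficiently divisible order. Write $\alpha_a=\sum_j\alpha_{aj}u_j$. The bundle $\mathcal O(\sum_a\alpha_{aj}(P_a-Q_a))$ descends to a line bundle $\mathcal L_j$ of degree 0 on the resulting twisted curve. Sections of $\mathcal L^u(\lfloor\kappa u_0\rfloor q)$ inject into sections on the normalization. So the desired vanishing holds on the twisted curve, and hence on its smoothing. $\diamondsuit$

## III. Simplices

In this section we treat blocks of types (a) and (b). Volumes are normalized so that the standard lattice simplex has volume 1.

Let $T\subset\mathbf R^n$ be a simplex. We say that $T$ *excludes* $(m,k)$ if there are $k$ distinct points of the torus with the following property. For every $t\ge0$, no nonzero Laurent polynomial with exponents in a real translate of $tT$ has multiplicity greater than $tm$ at all $k$ points. Clearly an interval of length $km$ excludes $(m,k)$.

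The following lemma is a form of the compressions used in [OA3], [I] and [LU].

**Lemma III.1:** *Let $T$ have vertices $w_0,\dots,w_n$, and let $\mathbf v\in\mathbf Z^n$ be primitive. Write $\mathbf v=\sum\lambda_iw_i$ with $\sum\lambda_i=0$. Suppose $\lambda_0=-1/m$ and $\lambda_i\ge0$ for $i>0$. Then the image $T'$ of $T$ in $\mathbf R^n/\mathbf R\mathbf v$ is the simplex spanned by the images of $w_1,\dots,w_n$, and $\mathrm{vol}(T')=\mathrm{vol}(T)/m$. If $T'$ excludes $(m,k)$, then so does $T$.*

**Proof:** The image of $w_0$ is the image of the convex combination $\sum_{i>0}m\lambda_iw_i$. The length of the chords of $T$ parallel to $\mathbf v$ is a pyramid function on $T'$, with maximum $m$. This proves the first two claims.

Take the $k$ points in the subtorus $z^{\mathbf v}=1$, whose character lattice is $\mathbf Z^n/\mathbf Z\mathbf v$. Suppose $f$ has exponents in a translate of $tT$ and has multiplicity greater than $tm$ at these points. Write $f=(z^{\mathbf v}-1)^cf'$ with $c$ maximal.

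If $w$ is an exponent of $f'$, then both $w$ and $w+c\mathbf v$ lie in that translate of $tT$. Looking at the barycentric coordinate of $w_0$, we see that $t\ge c/m$ and that the exponents of $f'$ lie in a translate of $(t-c/m)T$.

The restriction of $f'$ to the subtorus is nonzero. Its exponents lie in a translate of $(t-c/m)T'$, and its multiplicities are greater than $(t-c/m)m$. This is a contradiction. $\diamondsuit$

**Proposition III.2:** *Let $h$ be a positive integer, and let $m_1,\dots,m_s$ be a rational $h$-block of type (a) or (b). Then it empties $S_h$ in genus 1 for $\kappa=h^{-n}\sum m_i^n$.*

**Proof:** Set $z_0=1$. This identifies $S_h$ with the set of lattice points of $h\Delta$, where $\Delta\subset\mathbf R^{n-1}$ is the standard simplex. Put $|u|=u_1+\dots+u_{n-1}$.

We apply Lemma II.4 with $P_1=\infty$, $Q_1=0$, and a rational linear form $\alpha$ in $u_1,\dots,u_{n-1}$. For a polytope $Q\subset h\Delta$, the space in that lemma consists of the Laurent polynomials with exponents in
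$$T(Q)=\{(u,y): u\in Q,\ \alpha(u)\le y\le\alpha(u)+\kappa(h-|u|)\}.$$

We use only simplices $Q$ that have one vertex at 0 and their other vertices $w$ on $|u|=h$. Then $T(Q)$ is a simplex. Its vertices are $O=(0,0)$, $O'=(0,V)$ with $V=\kappa h$, and the points $(w,\alpha(w))$. The values $\alpha(w)$ can be chosen independently.

We will repeatedly use the following step. Suppose $m\le h$, that $he_j$ is a vertex of $Q$, and that $u_j=0$ at the other vertices. Choose $\alpha(he_j)=hV/m$. Then $\mathbf v=(e_j,0)$ has coefficient $-1/m$ at $O'$, coefficient $1/h$ at $(he_j,hV/m)$, and coefficient $1/m-1/h\ge0$ at $O$. So Lemma III.1 applies. It deletes the coordinate $u_j$ and leaves a simplex of the same form, with $V$ replaced by $hV/m$.

For a block of type (a), with all $m_i=m$, take $Q=h\Delta$ and perform this step for every $j$. Since $\mathrm{vol}\,T(Q)=sm^n$, we end with an interval of length $sm$. Thus $T(Q)$ excludes $(m,s)$, as required.

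Now consider a block of type (b). Put $\theta_i=\sum_{j\le i}m_j^n/\sum_j m_j^n$, and cut $h\Delta$ into the simplices
$$Q_i=\{u\in h\Delta:\ \theta_{i-1}(u_1+u_2)\le u_2\le\theta_i(u_1+u_2)\}.$$
Assign each lattice point to the first $Q_i$ that contains it. By Lemmas II.3 and II.4, it is enough to find, for each $i$ separately, a form $\alpha$ for which $T(Q_i)$ excludes $(m_i,1)$.

Fix $i$, and write $m=m_i$ and $b=h(\theta_i-\theta_{i-1})$. Then $\mathrm{vol}\,T(Q_i)=m^n$, and condition (b) gives $2m\le b\le h$.

Perform the step above for all $j\ge3$. What remains is a tetrahedron of volume $m^3$, with vertices $O$, $O'=(0,V')$, $(w,\alpha(w))$ and $(w',\alpha(w'))$. In the lattice coordinates $(u_1+u_2,\,u_2)$ we have
$$w=(h,c),\qquad w'=(h,c+b),\qquad\text{where } c=h\theta_{i-1}.$$

Since $b/h\ge 2m/h\ge1/\lfloor h/m\rfloor$, the interval $[c/h,(c+b)/h]$ contains a fraction $\rho/\nu$ in lowest terms with $1\le\nu\le h/m$. The vector $\bar{\mathbf v}=(\nu,\rho)$ is a nonnegative combination of $w$ and $w'$, with coefficients adding up to $\nu/h$. Choose $\alpha(\bar{\mathbf v})=V'/m$. Then $(\bar{\mathbf v},0)$ has coefficient $-1/m$ at $O'$ and coefficient $1/m-\nu/h\ge0$ at $O$.

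Lemma III.1 now reduces us to a triangle of volume $m^2$. Its lattice coordinates are $(\varphi,y)$, where $\varphi$ is the primitive linear form vanishing on $\bar{\mathbf v}$, and $|\varphi(w')-\varphi(w)|=\nu b\ge m$.

We may still add any rational multiple of $\varphi$ to $\alpha$. This shears the triangle. When $\alpha(w)=\alpha(w')$, the width of the triangle in the $y$ direction is $m^2/(\nu b)\le m$. For large shears this width tends to infinity. It is a rational piecewise linear function of the shear, so it equals $m$ for some rational shear.

For that shear, the longest chord in the direction $(1,0)$ has length $m$. In a triangle, one of the vectors $\pm(1,0)$ has exactly one negative barycentric coefficient. A final application of Lemma III.1 therefore leaves an interval of length $m$. $\diamondsuit$

## IV. Ruled Surfaces

For $n=2$ the set $S_h$ is an interval, and cutting it produces trapezoids rather than triangles. One slope no longer suffices, so we use two. A good pair of slopes is found by a topological argument.

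Set $z_1=1$, and write $z=z_0$ and $t=u_0$.

**Proposition IV.1:** *Let $0\le t'<t''$ be real numbers. Put $H=t''-t'$, and define $m>0$ by $m^2=\kappa(t''^2-t'^2)$. If $H\ge2600\,m$, then $m$ empties $\{u\in S_h: t'\le u_0\le t''\}$ in genus 2.*

**Proof:** Put $\lambda=H/m$. Fix distinct points $P_1,Q_1,P_2,Q_2,a$ of $\mathbf P^1$, and let $p$ be the point over $a$ with $z=1$.

Given $(x,y)\in\mathbf R^2$, assign the slopes
$$x_P=\kappa+x,\quad -x,\quad y,\quad -y$$
to $P=P_1,Q_1,P_2,Q_2$ respectively, and slope 0 to all other points. Thus $\sum x_P=\kappa$. By Lemma II.4, it is enough to find a rational $(x,y)$ for which every nonzero element of
$$W_{x,y}=\bigoplus_{t'\le t\le t''}H^0\Big(\mathbf P^1,\,t\sum_P x_PP\Big)z^t$$
has multiplicity at most $m$ at $p$.

*Step 1: degrees.* Let $R=\mathcal O_{\mathbf P^1,a}[z,z^{-1}]$, a unique factorization domain. Let $f=\sum f_tz^t$ be a nonzero element of $R$, with least and greatest exponents $t_-$ and $t_+$. Let $\mu(f)$ be its multiplicity at $p$, and put
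$$v_P(f)=\min_t(\mathrm{ord}_Pf_t+tx_P),\qquad \omega(f)=t_+-t_-,\qquad \beta(f)=\kappa t_--\sum_{P\ne a}v_P(f).$$
By Gauss's lemma, $\mu$, $\omega$ and $\beta$ are additive on products. They also vanish on units. So in studying a single $f$ we may assume $t_-=0$.

With this normalization, consider the nonnegative numbers $\mathrm{ord}_Pf_t+tx_P-v_P(f)$ for $P\ne a$. Since a rational function has degree 0,
$$\sum_{P\ne a}\big(\mathrm{ord}_Pf_t+tx_P-v_P(f)\big)\le\beta+\kappa t\qquad\text{whenever } f_t\ne0. \tag{1}$$
In particular $\beta\ge0$.

Give $\mathbf R^2$ the bilinear form
$$\langle(\omega,\beta),(\omega',\beta')\rangle=\omega\beta'+\omega'\beta+\kappa\omega\omega',$$
which has signature $(1,1)$. We also write $f$ for the vector $(\omega(f),\beta(f))$. The vector $\Lambda=(H,\kappa t')$ has square $m^2$. Put
$$\ell(f)=\langle\Lambda,f\rangle=H\beta+\kappa t''\omega .$$

If $f\in W_{x,y}$, then every $v_P(f)$ is nonnegative, so $\beta\le\kappa t_-$. Hence
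$$\ell(f)\le\kappa(t''t_+-t't_-)\le m^2. \tag{2}$$

For irreducible $f\in R$, let $U_f$ be the open set of those $(x,y)$ at which $\ell(f)<m\mu(f)$. We will show that the sets $U_f$ do not cover $\mathbf R^2$.

The uniformizer at $a$ has $\ell=H\ge m$, so its set $U_f$ is empty. We may thus restrict attention to irreducible $f$ with $\omega(f)\ge1$ and $\mu(f)\ge1$, taken up to units.

*Step 2: no point lies in three of the sets $U_f$.* Let $f$ and $f'$ be distinct irreducible elements, of degrees $\omega$ and $\omega'$ in $z$. Their resultant vanishes at $a$ to order at least $\mu(f)\mu(f')$. It is bihomogeneous of degree $(\omega',\omega)$ in the coefficients, and isobaric of weight $\omega\omega'$. So its order at $P\neq a$ is at least
$$\omega'v_P(f)+\omega v_P(f')-\omega\omega'x_P.$$
Summing over $P$ gives
$$\mu(f)\mu(f')\le\langle f,f'\rangle. \tag{3}$$

Extend the form to $\mathbf R^3$ by adding a negative square, so that it has signature $(1,2)$. Suppose $(x,y)$ lies in $U_{f_1}\cap U_{f_2}\cap U_{f_3}$. Put $G_i=(f_i,\mu(f_i))$. Then:

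- $G_i\cdot G_j\ge0$ for $i\ne j$, by (3);
- each $G_i$ pairs positively with $(\Lambda,0)$;
- each $G_i$ pairs negatively with $(\Lambda,m)$, which is an isotropic vector on the boundary of the positive cone containing $(\Lambda,0)$.

A nontrivial nonnegative combination of the $G_i$ therefore has negative square. Otherwise it would lie in the closure of that cone, and would pair nonnegatively with $(\Lambda,m)$.

Any combination is a difference of two nonnegative combinations with disjoint supports, and these two pair nonnegatively. So the Gram matrix of $G_1,G_2,G_3$ is negative definite. This is impossible in signature $(1,2)$.

*Step 3: $U_f$ is small if $\mu=\mu(f)\ge2$.* As in [EL] and [Xu], we compare $f$ with a derivative. Let $\mathcal R$ be the resultant of $f$ and $z\,\partial f/\partial z$, both regarded as polynomials of degree $\omega$. It is nonzero, and $\mathrm{ord}_a\mathcal R\ge\mu(\mu-1)$.

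Let $\phi$ be a convex function on $\mathbf R$ with $\mathrm{ord}_Pf_t\ge\phi(t)$ for all $t$. We claim that
$$\mathrm{ord}_P\mathcal R\ge2\int_0^\omega\phi(t)\,dt. \tag{4}$$
(This is a special case of the type of estimate studied in [PS].)

The Sylvester matrix has columns $j=0,\dots,2\omega-1$, and two rows for each shift $i=0,\dots,\omega-1$. An entry in column $j$ and in a row with shift $i$ has order at least $\phi(j-i)$. By convexity, the sum of these bounds along a permutation is least for the monotone matching $i=\lfloor j/2\rfloor$. For that matching the sum is
$$\phi(0)+2\phi(1)+\dots+2\phi(\omega-1)+\phi(\omega).$$
By the trapezoid rule this is at least $2\int_0^\omega\phi$, which proves (4).

Now take two points $(x,y)$ and $(x',y')$ of $U_f$, and use primes for the quantities computed at the second point. Put $l_P(t)=v_P(f)-tx_P$. Then
$$-2\sum_{P\ne a}\int_0^\omega l_P=\langle f,f\rangle .$$
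Apply (4) with
$$\phi=\max(l_P,l'_P)=\tfrac12(l_P+l'_P)+\tfrac12|l_P-l'_P|,$$
and sum over $P\ne a$. Since $\int_0^\omega|l_P-l'_P|\ge|x_P-x'_P|\,\omega^2/4$, we obtain
$$\mu(\mu-1)\le\frac{\langle f,f\rangle+\langle f,f\rangle'}2-\frac{\omega^2}2\big(|x-x'|+|y-y'|\big). \tag{5}$$

On $U_f$, the Hodge index inequality gives $\langle f,f\rangle\le\ell(f)^2/m^2<\mu^2$. Hence (5) implies
$$|x-x'|+|y-y'|<2\mu/\omega^2 .$$

On $U_f$ we also have $H(\beta+\kappa\omega)\le\ell(f)<m\mu$, that is,
$$\beta+\kappa\omega<\mu/\lambda. \tag{6}$$
Taking the two points equal in (5), we get
$$\mu(\mu-1)\le\langle f,f\rangle\le2\omega(\beta+\kappa\omega)<2\omega\mu/\lambda.$$
Thus $\omega>\lambda(\mu-1)/2$. For $\mu\ge2$ we conclude that
$$|x-x'|+|y-y'|<\frac{8\mu}{\lambda^2(\mu-1)^2}\le\frac{16}{\lambda^2}. \tag{7}$$

*Step 4: avoiding the sets $U_f$ with $\mu(f)=1$.* Let $(x,y)$ lie in such a set. Then $\kappa t''\omega<m$, while $\kappa t''\ge m^2/(2H)$. So $1\le\omega<2\lambda$.

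By (1) and (6), for each $P\ne a$ the two numbers
$$\mathrm{ord}_Pf_0-v_P(f)\qquad\text{and}\qquad \mathrm{ord}_Pf_\omega+\omega x_P-v_P(f)$$
lie in $[0,1/\lambda)$. Their difference is congruent to $\omega x_P$ modulo $\mathbf Z$. Taking $P=Q_1$ and $P=P_2$, we find that $\omega x$ and $\omega y$ are both within $1/\lambda$ of integers.

Consider a closed square $\Sigma$ of side $17/\lambda^2$, with sides parallel to the axes and with center $(x_0,y_0)\in[0,1]^2$. Suppose $\Sigma$ meets some $U_f$ with $\mu(f)=1$. Then $\omega x_0$ and $\omega y_0$ are within $18/\lambda$ of integers, for some integer $\omega$ with $1\le\omega<2\lambda$. The set of such centers has measure at most
$$2\lambda\,(36/\lambda)^2=2592/\lambda<1.$$
So we can choose $\Sigma$ to meet none of these sets.

*Step 5: conclusion.* Lebesgue's covering theorem [HW] says the following. If a square is covered by finitely many open sets, none of which meets two opposite sides, then some point lies in three of them.

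By Step 4 and (7), no $U_f$ meets two opposite sides of $\Sigma$. By Step 2, no point lies in three of the $U_f$. Since $\Sigma$ is compact, the $U_f$ do not cover it. So there is a point $(x,y)\in\Sigma$ at which $m\mu(f)\le\ell(f)$ for all irreducible $f$. By additivity, the same inequality holds there for every nonzero $f\in R$.

It remains to pass to a rational point. Let $(x',y')$ be rational, and let $f\in W_{x',y'}$ be nonzero. Then $\omega(f)\le H$. So the values of $\ell(f)$ at $(x,y)$ and at $(x',y')$ differ by at most $2H^2(|x-x'|+|y-y'|)$. Applying (2) at $(x',y')$, we obtain
$$m\mu(f)\le m^2+2H^2\big(|x-x'|+|y-y'|\big).$$
Since $\mu(f)$ is an integer, this forces $\mu(f)\le m$ once $(x',y')$ is close enough to $(x,y)$. $\diamondsuit$

**Corollary IV.2:** *Let $h$ be a positive integer, and let $m_1,\dots,m_s$ be a rational $h$-block of type (c). Then it empties $S_h$ in genus 2 for $\kappa=h^{-2}\sum m_i^2$.*

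**Proof:** Order the block so that $m_1\ge\dots\ge m_s$. Put
$$M_j=\Big(\sum_{i\ge j}m_i^2\Big)^{1/2},\qquad M_{s+1}=0,\qquad t_j=hM_j/M_1.$$
The intervals $[t_{j+1},t_j]$ cover $[0,h]$, and $\kappa(t_j^2-t_{j+1}^2)=m_j^2$.

Since $M_j\le\sqrt s\,m_j$, we have
$$\frac{t_j-t_{j+1}}{m_j}=\frac{h\,m_j}{M_1(M_j+M_{j+1})}\ge\frac{h}{2\sqrt s\,M_1}\ge2600 .$$
Apply Proposition IV.1 to each interval, and combine the results using Lemma II.3. $\diamondsuit$

**Proof** of Theorem I.1: A nef class satisfies $D^n\ge0$, so only the converse needs proof. We may discard the points with $m_i=0$. If none remain, then $v\ge0$ and $D$ is nef.

Since $F$ is nef, we may decrease $v$ until $D^n=0$. Increasing $h$ slightly makes all the block inequalities strict. So $D$ is a limit of rational classes that satisfy the hypothesis and have top self-intersection zero. The nef cone is closed, and there are only countably many rational classes. It is therefore enough to treat one such class.

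After scaling, this class is $L-\sum m_iE_i$, where $L=h\xi+bF$ is ample and $h$, $b$ and the $m_i$ are integers. The block conditions are invariant under scaling. So for each $k\ge1$, Proposition III.2 and Corollary IV.2 verify the hypotheses of Lemma II.2 for $kL$ and the $km_i$, with $\gamma_a$ equal to the weight of the $a$-th block. For very general data, the conclusion of Lemma II.2 holds for all $k$ at once. Now apply Lemma II.1. $\diamondsuit$

## V. Applications

We now prove the corollaries stated in the introduction.

**Proof** of Corollary I.2: An elementary transformation at $p_i$ presents $Y$ as the blow up of another ruled surface over $C$. It preserves $h$ and replaces $m_i$ by $h-m_i$. It is also a birational correspondence between the parameter spaces for the two parities of $e$, so it takes very general data to very general data.

We may thus assume that $m_i\le h/(5200s)$ for all $i$. Divide the nonzero $m_i$ into at most $\lfloor(g-1)/2\rfloor$ lists, each of length at most $s$. Each list is a block of type (c), so Theorem I.1 applies.

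For the last statement, note that a nef class has $m_i=D\cdot E_i\ge0$. Moreover, every class with nonnegative multiplicities that is sufficiently close to $\zeta$ satisfies the hypothesis. $\diamondsuit$

**Proof** of Corollary I.3: Choose $v$ so that $D=k\zeta+vF-\sum\mu_iE_i$ has $D^n=0$. By Theorem I.1, $D$ is nef. The class $\Gamma-\sum\mu_iE_i=D+(b-v)F$ is effective, so
$$0\le D^{n-1}\cdot\big(D+(b-v)F\big)=(b-v)k^{n-1}.$$
Finally, $\Gamma^n-\sum\mu_i^n=n(b-v)k^{n-1}$. $\diamondsuit$

**Proof** of Corollary I.4: The volume gives the upper bounds $(L^n/r)^{1/n}$ and $(L^n/\sum w_i^n)^{1/n}$. A line through $p_1$ in its fiber gives $\epsilon(L,r)\le h$.

For (a), the list of $r$ copies of $\min\{h,(L^n/r)^{1/n}\}$ is a block of type (a).

For (b) and (c), put $m_i=tw_i$ with $t^n=L^n/\sum w_i^n$. In case (b) we have $r\sum m_i^2=rL^2$, so the $m_i$ form a block of type (c). In case (c) they form a block of type (b) as soon as
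$$2t\sum w_i^n\le h\min w_i^{\,n-1}.$$
This holds for small $v/h$, because $(t/h)^n=n(v/h)/\sum w_i^n$. $\diamondsuit$

**Remark V.1:** Let $n=2$ and $g\ge3$, and let $s$ be as in Corollary I.2. Let $\Gamma\subset Y$ be an irreducible curve of negative self-intersection that is not contained in a fiber. Write $k=\Gamma\cdot F$ and $\mu_i=\Gamma\cdot E_i$. The proof of Corollary I.3, with Corollary I.2 in place of Theorem I.1, shows that for some $i$
$$\frac{k}{5200\,s}<\mu_i<k-\frac{k}{5200\,s}.$$
In particular, the rays of such curves cannot accumulate at $\zeta$.

**Remark V.2:** For $n\ge3$ and any $r$, Theorem I.1 identifies a nonempty open part of the boundary of the nef cone with part of the hypersurface $D^n=0$. It does not give a full neighborhood of $\zeta$ when $r\geq g$. Blocks of type (b) bound the smallest multiplicity from below, and we do not know an analogue of Step 2 of Proposition IV.1 in higher dimension.
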